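\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbf{D}}
\def\M{\mathcal{M}}
\let\ld=\lambda
\let\af=\alpha
\let\bt=\beta

\begin{document}
\title[Polyharmonic eigenvalue problems]{Polyharmonic eigenvalue problems: shift between the Neumann and Dirichlet spectra with application to plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Neumann eigenvalues $\mu_k$ and the Dirichlet eigenvalues $\ld_k$ of $(-\Delta)^m$ on an arbitrary bounded open set in $\R^d$. For $m,d\geq2$ and every $k$ we prove that $\mu_{k+n}<\ld_k$, where $n=\binom{d+m-1}{d}$ is the dimension of the space of polynomials of degree less than $m$. This settles a conjecture of Provenzano. The shifts previously obtained without symmetry assumptions were $m$ and, in the biharmonic case, $d$. The inequality holds for every positive definite homogeneous energy with constant coefficients. We move the Neumann condition along a monotone path to a condition whose eigenvalues are counted by the inertia of an explicit Hermitian form, and we estimate this inertia with a matrix square root of the equation. The same form allows us to compare problems of different orders, and shows that the shift grows at least like $k^{1-1/d}$ when a part of the boundary is Lipschitz. Finally, we apply the results to free plates with any Poisson ratio.
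\end{abstract}

\maketitle

{\it Keywords}: Polyharmonic operator; Neumann eigenvalue; Dirichlet eigenvalue; inertia; free plate.

{2020 {\it Mathematics Subject Classification}}: 35P15, 35J40, 74K20.

\section{Introduction}

Eigenvalue problems of higher order arise in elasticity. The question studied here is already visible in two classical models, the beam and the plate.

The deflection of a uniform beam occupying $[0,1]$ solves $w_{tt}+w_{xxxx}=0$. The substitution $w=u(x)\cos(\omega t)$ gives
\[
u''''=\ld u,\qquad \ld=\omega^2 .
\]
At a clamped end $u=u'=0$, and at a free end $u''=u'''=0$. Let $\ld_k$ be the eigenvalues with both ends clamped, and $\mu_k$ those with both ends free. For $\ld>0$, the map $u\mapsto u''$ exchanges the eigenfunctions of the two problems. In addition, the free beam has the rigid motions $1$ and $x$. Hence
\begin{equation}\label{beam}
\mu_{k+2}=\ld_k,\quad k\geq1.
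\end{equation}

The second model is a thin plate $\Omega\subset\R^2$ with Poisson ratio $\sigma$. Its bending energy is
\begin{equation}\label{plate}
\int_\Omega\Big((1-\sigma)\sum_{i,j}|\partial_i\partial_ju|^2+\sigma|\Delta u|^2\Big)dx,
\end{equation}
and its modes solve $\Delta^2u=\ld u$. A free plate has the three rigid motions $1,x_1,x_2$. Differentiation no longer turns free modes into clamped ones, and the two spectra differ. One may still ask whether \eqref{beam} survives as the inequality $\mu_{k+3}\leq\ld_k$.

Both models lead to the polyharmonic equation
\begin{equation}\label{poly}
(-\Delta)^mu=\ld u\quad\text{in }\Omega\subset\R^d,
\end{equation}
with the energy $\int_\Omega\sum_{i_1,\dots,i_m}|\partial_{i_1}\cdots\partial_{i_m}u|^2dx$. The Dirichlet eigenvalues $\ld_1\leq\ld_2\leq\cdots$ correspond to the form domain $H_0^m(\Omega)$, and the Neumann eigenvalues $\mu_1\leq\mu_2\leq\cdots$ to $H^m(\Omega)$. The energy vanishes on the polynomials of degree less than $m$, which form a space of dimension
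\[
n_m=\binom{d+m-1}{d}.
\]
Provenzano \cite{Pr19} conjectured that the two spectra are shifted by at least this number:
\begin{equation}\label{conj}
\mu_{k+n_m}\leq\ld_k,\quad k\geq1.
\end{equation}
On a bounded connected Lipschitz domain, \eqref{conj} says that the $k$-th positive Neumann eigenvalue does not exceed the $k$-th Dirichlet eigenvalue.

Our purpose is to prove this conjecture. Theorem \ref{main} gives \eqref{conj} for all $m$ and $d$, with strict inequality when $m,d\geq2$. It needs no regularity, convexity or symmetry of $\Omega$, and it also covers anisotropic energies. We then go beyond \eqref{conj} in two directions. Theorem \ref{orders} compares the Neumann problem for $(-\Delta)^m$ with the Dirichlet problem for $(-\Delta)^l$, $l<m$. Theorem \ref{growth} shows that, for $m,d\geq2$, the shift is at least $\lfloor ck^{1-1/d}\rfloor$ as soon as some piece of the boundary is Lipschitz.

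Comparison of Neumann and Dirichlet eigenvalues has been studied since Payne \cite{Pa}; see \cite{Fre,LW,Ro,SF,TZ} for the Laplacian. Three results are closest to ours. For $m=1$, Friedlander \cite{Fr} proved \eqref{conj}, and Filonov \cite{Fi} obtained the strict inequality on general domains by adding a plane wave to the Dirichlet eigenfunctions. Provenzano \cite{Pr19} extended Filonov's argument to all $m$ and proved $\mu_{k+m}<\ld_k$ for $d\geq2$. For $m=2$, Lotoreichik \cite{Lo} proved $\mu_{k+d}\leq\ld_k$ on bounded Lipschitz domains, and proved \eqref{conj} for a class of domains with symmetries. To our knowledge, \eqref{conj} has been open for general domains for every pair $m,d\geq2$.

The scheme of our proof resembles the work of Ren and Zhu \cite{RZ} on discrete Sturm-Liouville problems. They read the shift in the labels of eigenvalues at a singular boundary condition from the inertia of one Hermitian matrix, and established it by following a direction in which the eigenvalues are monotone.

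There are two difficulties in treating \eqref{poly}. The first is to find a Hermitian form that can be computed on an arbitrary open set. For this we add to the energy in $\Omega$ a multiple $t\in[0,1]$ of the energy outside $\Omega$. This path is monotone, and the $n_m$ polynomials have zero energy all along it. At $t=1$, completing a square separates them from a form $h_\ld$ that is explicit in Fourier variables. The second difficulty is to compare the inertia of $h_\ld$ with the Dirichlet spectrum. For the beam, the comparison rests on the square root $d^2/dx^2$ of the equation. In general there is no scalar differential square root. Following Dirac's classical construction, we take a square root of $s$ copies of the equation. Taking copies multiplies the inertia by $s$, so nothing is lost.

The paper is arranged in the following way. Section 2 introduces the class of problems and a lemma on inertia. Section 3 studies the form $h_\ld$: potentials are constructed in Subsection 3.1, the monotone path is treated in Subsection 3.2, and the degenerate case is excluded in Subsection 3.3. In Section 4, the conjecture is proved in Subsection 4.1, different orders are compared in Subsection 4.2, and growth of the shift is obtained in Subsection 4.3. Section 5 deals with plates, and Section 6 contains conclusions.

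\bigskip
\noindent\textbf{Notation.}
\bigskip

We write $D=-i\nabla$ and $\Omega^c=\R^d\setminus\Omega$, and $\hat f$ is the unitary Fourier transform. The norm and the inner product of $L^2(\R^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, while $\|\cdot\|_E$ is the norm of $L^2(E)$. We identify $L^2(\Omega)$ with the functions in $L^2(\R^d)$ that vanish a.e.\ on $\Omega^c$. Thus $H_0^m(\Omega)\subset H^m(\R^d)$. The space of complex polynomials of degree less than $j$ is $\Pi_j$, and $n_j=\dim\Pi_j$. For a Hermitian matrix $S$, the numbers of negative and zero eigenvalues are $r^-(S)$ and $r^0(S)$. If $q$ is a Hermitian form on a space $X$, we put $q(v)=\sum_iq(v_i)$ for $v=(v_1,\dots,v_s)\in X^s$.

\section{Space of self-adjoint problems of order $2m$}

In this section, we fix the admissible sets and energies and define the eigenvalues.

Throughout the paper, $\Omega\subset\R^d$ is a nonempty open set such that
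\begin{equation}\label{moments}
\int_\Omega(1+|x|)^j\,dx<\infty\quad\text{for all }j\geq0.
\end{equation}
Every bounded open set satisfies \eqref{moments}. The next lemma shows that the usual unbounded domains with discrete Neumann spectrum are included as well.

\begin{lemma}
If $|\Omega|<\infty$ and the embedding $H^m(\Omega)\subset L^2(\Omega)$ is compact, then \eqref{moments} holds.
\end{lemma}

\begin{proof}
Put $\omega(r)=|\Omega\cap\{|x|>r\}|$. We may assume that $\omega(r)>0$ for all $r$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $r\geq1$, the functions $\omega(r)^{-1/2}\theta(|x|-r)$ are bounded in $H^m(\Omega)$, and they tend to zero pointwise as $r\to\infty$. By compactness they tend to zero in $L^2(\Omega)$. Hence $\omega(r+1)/\omega(r)\to0$. So $\omega$ decays exponentially, which gives \eqref{moments}.
\end{proof}

Let $\mathcal{A}_m$ be the set of positive definite Hermitian matrices $A=(a_{\af\bt})$ indexed by the multi-indices of length $m$. For $A\in\mathcal{A}_m$ and a measurable set $E$, define
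\[
a_E(v)=\int_E\sum_{|\af|=|\bt|=m}a_{\af\bt}D^\bt v\,\overline{D^\af v}\,dx,\qquad
P(\xi)=\sum_{|\af|=|\bt|=m}a_{\af\bt}\xi^{\af+\bt}.
\]
The symbol $P$ is real and comparable to $|\xi|^{2m}$. It determines the equation $P(D)u=\ld u$. Different matrices with the same symbol give different Neumann conditions for this equation. The problem \eqref{poly} corresponds to $A=\mathrm{diag}(m!/\af!)$ and $P=|\xi|^{2m}$.

We set
\[
\ld_k=\inf_{\substack{U\subset H_0^m(\Omega)\\ \dim U=k}}\ \max_{0\ne u\in U}\frac{a_\Omega(u)}{\|u\|_\Omega^2},\qquad
\mu_k=\inf_{\substack{U\subset H^m(\Omega)\\ \dim U=k}}\ \max_{0\ne u\in U}\frac{a_\Omega(u)}{\|u\|_\Omega^2}.
\]
Since $|\Omega|<\infty$, the embedding $H_0^m(\Omega)\subset L^2(\Omega)$ is compact. So the $\ld_k$ are the Dirichlet eigenvalues, and they are positive. The $\mu_k$ are the Neumann eigenvalues when, for example, $\Omega$ is bounded and Lipschitz. Our results concern these min-max values and do not require the Neumann spectrum to be discrete. They remain true for any larger form domain, since enlarging the domain can only lower $\mu_k$.

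The following lemma lets us pass from vector-valued trial functions to scalar ones.

\begin{lemma}\label{inertia}
Let $q$ be a Hermitian form on a complex vector space $X$, and let $Y\subset X^s$ be a finite-dimensional subspace with $\dim Y\geq sj$. If $q$ is negative semi-definite on $Y$, then it is negative semi-definite on a $j$-dimensional subspace of $X$. The same holds with ``definite'' in place of ``semi-definite''.
\end{lemma}

\begin{proof}
Let $U\subset X$ be the finite-dimensional space spanned by the components of the elements of $Y$, and let $S$ be the matrix of $q$ on $U$. Then $Y\subset U^s$, and the matrix of $q$ on $U^s$ is $\mathrm{diag}(S,\dots,S)$. By Sylvester's law of inertia, $\dim Y\leq s(r^-(S)+r^0(S))$ in the first case and $\dim Y\leq s\,r^-(S)$ in the second. Dividing by $s$ gives the result.
\end{proof}

\section{Properties of the determining Hermitian form}

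In this section, we introduce a Hermitian form whose inertia bounds the number of Neumann eigenvalues from below. A matrix $A\in\mathcal{A}_m$ is fixed.

\subsection{Potentials}
Let $g\in L^2(\Omega)$. By \eqref{moments} and the Cauchy-Schwarz inequality, $(1+|x|)^jg$ is integrable for all $j$. Hence $\hat g\in C^\infty(\R^d)$, and Taylor's formula gives
\begin{equation}\label{vanish}
g\perp\Pi_j\ \text{ in }L^2(\Omega)\iff \hat g(\xi)=O(|\xi|^j)\ \text{ as }\xi\to0.
\end{equation}
Define
\[
\M=\{f\in L^2(\Omega):f\perp\Pi_m\},\qquad b(f)=\int_{\R^d}\frac{|\hat f(\xi)|^2}{P(\xi)}\,d\xi .
\]
By \eqref{vanish}, $b$ is finite on $\M$. For $\ld>0$, the determining form is
\begin{equation}\label{hform}
h_\ld(f)=\|f\|^2-\ld\, b(f),\quad f\in\M.
\end{equation}

For $f\in\M$, we define the potential $Gf=v_1+v_2$ on $\R^d$ by $\hat v_1=\mathbf{1}_{\{|\xi|>1\}}\hat f/P$ and
\[
v_2(x)=(2\pi)^{-d/2}\int_{|\xi|\leq1}\Big(e^{ix\cdot\xi}-\sum_{j=0}^{m-1}\frac{(ix\cdot\xi)^j}{j!}\Big)\frac{\hat f(\xi)}{P(\xi)}\,d\xi .
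\]
Such volume potentials are known to solve nonlocal boundary value problems in $\Omega$; see \cite{KS}. We need only the following facts.

\begin{lemma}\label{potential}
Let $f\in\M$, $p\in\Pi_m$ and $v=Gf+p$.
\begin{itemize}
\item[(1)] $v|_\Omega\in H^m(\Omega)$. For $m\leq|\bt|\leq2m$, the derivative $D^\bt v$ belongs to $L^2(\R^d)$ and has Fourier transform $\xi^\bt\hat f/P$. In particular, $P(D)v=f$.
\item[(2)] $a_{\R^d}(v)=\int_\Omega v\bar f\,dx=b(f)$.
\item[(3)] The linear map $(f,p)\mapsto v|_\Omega$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Clearly $v_1\in H^{2m}(\R^d)$. For $|\xi|\leq1$, each $x$-derivative of the bracket in $v_2$, including the bracket itself, is bounded by $|\xi|^m(1+|x|)^m$. Also $\hat f/P=O(|\xi|^{-m})$ by \eqref{vanish}. So we may differentiate under the integral, and $v_2$ and its derivatives are $O((1+|x|)^m)$. Then \eqref{moments} gives $v|_\Omega\in H^m(\Omega)$. For $|\bt|\geq m$, the operator $D^\bt$ annihilates $p$ and the Taylor polynomial. This yields the stated Fourier transform, which is in $L^2$ for $|\bt|\leq2m$.

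(2) By (1) and Plancherel's theorem, $a_{\R^d}(v)=\int P|\hat f/P|^2d\xi=b(f)$. Plancherel's theorem also gives $\int v_1\bar f\,dx=\int_{|\xi|>1}|\hat f|^2/P\,d\xi$. In $\int v_2\bar f\,dx$ we may exchange the integrals, since the integrand is bounded by $C(1+|x|)^m|f(x)|$. The Taylor polynomial drops out because $f\perp\Pi_m$, and we obtain $\int_{|\xi|\leq1}|\hat f|^2/P\,d\xi$. Finally, $\int p\bar f\,dx=0$.

(3) If $v=0$ in $\Omega$, then $f=P(D)v=0$ in $\Omega$, so $f=0$. Then $p$ vanishes on a nonempty open set, and $p=0$.
\end{proof}

\subsection{A monotone path}
For functions $v$ as in Lemma \ref{potential} and $0\leq t\leq1$, put
\[
q_\ld^t(v)=a_\Omega(v)+t\,a_{\Omega^c}(v)-\ld\|v\|_\Omega^2 .
\]
This form is non-decreasing in $t$, and $q^0_\ld$ is the form of the Neumann problem.

\begin{lemma}\label{identity}
Let $f\in\M$, $p\in\Pi_m$ and $v=Gf+p$. Then
\begin{equation}\label{square}
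\ld\,q_\ld^t(v)=h_\ld(f)-\|f-\ld v\|_\Omega^2-(1-t)\ld\,a_{\Omega^c}(v).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{potential} (2), $q^1_\ld(v)=b(f)-\ld\|v\|^2_\Omega$ and
\[
\|f-\ld v\|_\Omega^2=\|f\|^2-2\ld\,b(f)+\ld^2\|v\|_\Omega^2=h_\ld(f)-\ld\,q^1_\ld(v).
\]
Since $q^t_\ld=q^1_\ld-(1-t)a_{\Omega^c}$, we get \eqref{square}.
\end{proof}

\subsection{Non-degeneracy}
For strict inequalities we need to know that the last two terms in \eqref{square} cannot vanish together at $t=0$. They can do so on an interval, and on a ball when $m=1$. So both assumptions of the next lemma are necessary.

\begin{lemma}\label{nondeg}
Let $m\geq2$, $d\geq2$ and $\ld>0$. Let $v=Gf+p$ with $f\in\M$ and $p\in\Pi_m$. If $f=\ld v$ in $\Omega$ and $a_{\Omega^c}(v)=0$, then $f=0$ and $p=0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that $u:=\hat f/P$ extends smoothly to the origin.

Since $A$ is positive definite, $D^\af v=0$ a.e.\ on $\Omega^c$ for $|\af|=m$. The gradient of an $H^1$ function vanishes a.e.\ on its zero set \cite[Lemma 7.7]{GT}. Applying this repeatedly, we get from Lemma \ref{potential} (1) that
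\begin{equation}\label{support}
D^\bt v\in L^2(\Omega),\quad m\leq|\bt|\leq2m.
\end{equation}
Hence $w_1=\xi_1^mu$ and $w_2=\xi_2^mu$ extend to smooth functions on $\R^d$, and $\xi_2^mw_1=\xi_1^mw_2$. It follows that $\partial_1^jw_1=0$ for $j<m$ on $\{\xi_1=0,\ \xi_2\neq0\}$, and by continuity on $\{\xi_1=0\}$. By Taylor's formula, $u=w_1/\xi_1^m$ is smooth on $\R^d$.

{\bf Step 2.} We show that $u=0$.

By Step 1, $u=\hat\psi$ for some $\psi\in H^{2m}(\R^d)$. The derivatives of order $m$ of $v$ and $\psi$ agree, so $v=\psi+p_1$ with $p_1\in\Pi_m$. In $\Omega$ we have
\[
(P(D)-\ld)\psi=f-\ld v+\ld p_1=\ld p_1 .
\]
Therefore
\begin{equation}\label{orth}
\int_{\R^d}(P-\ld)\,u\,\overline{\hat g}\,d\xi=\ld\int_\Omega p_1\bar g\,dx=0\quad\text{for all }g\in\M.
\end{equation}

We use the test functions $g_1=(-\Delta)^{m-1}\psi$ and $g_2=-x\cdot\nabla g_1$, the second as in Rellich's identity. Since $2m-2\geq m$, \eqref{support} shows that $g_1$ and $\nabla g_1$ vanish a.e.\ on $\Omega^c$. Moreover, $\nabla g_1\in H^1(\R^d)\subset L^r(\R^d)$ for some $r>2$. So $g_2\in L^2(\Omega)$ by \eqref{moments} and H\"older's inequality. With $R=|\xi|^{2m-2}$ and $\nu=d+2m-2$, we have
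\[
\hat g_1=Ru,\qquad \hat g_2=\mathrm{div}(\xi Ru)=\nu Ru+R\,\xi\cdot\nabla u .
\]
Both are $O(|\xi|^{2m-2})$ at the origin by Step 1. Thus $g_1,g_2\in\M$ by \eqref{vanish}.

Let $\Phi=R(P-\ld)|u|^2=(P-\ld)u\,\overline{\hat g_1}$. Since $\xi\cdot\nabla P=2mP$ and $\xi\cdot\nabla R=(2m-2)R$,
\begin{align*}
\mathrm{div}(\xi\Phi)&=\nu\Phi+2mPR|u|^2+R(P-\ld)\,\xi\cdot\nabla|u|^2\\
&=2\,\mathrm{Re}\big((P-\ld)u\,\overline{\hat g_2}\big)-\nu\Phi+2mPR|u|^2 .
\end{align*}
The three terms in the last line are integrable, and the first two have zero integral by \eqref{orth}. The left side also has zero integral. Indeed, if $\chi\in C_c^\infty(\R^d)$ equals $1$ on the unit ball, then
\[
\Big|\int\chi(\xi/\rho)\,\mathrm{div}(\xi\Phi)\,d\xi\Big|\leq C\int_{|\xi|\geq\rho}|\Phi|\,d\xi\to0\quad\text{as }\rho\to\infty .
\]
Hence $\int PR|u|^2d\xi=0$, and $u=0$. So $f=0$ and $v=p$. Finally, $\ld p=f=0$ in $\Omega$ gives $p=0$.
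\end{proof}

We can now bound the Neumann eigenvalues in terms of the inertia of $h_\ld$.

\begin{proposition}\label{count}
Let $\ld>0$, and suppose that $h_\ld$ is negative semi-definite on a subspace $U\subset\M$ of dimension $j\geq0$. Then $\mu_{j+n_m}\leq\ld$. The inequality is strict if $m,d\geq2$, or if $h_\ld$ is negative definite on $U$.
\end{proposition}

\begin{proof}
By Lemma \ref{potential}, the functions $(Gf+p)|_\Omega$ with $f\in U$ and $p\in\Pi_m$ form a subspace $V\subset H^m(\Omega)$ of dimension $j+n_m$. By \eqref{square} with $t=0$, we have $q_\ld^0\leq0$ on $V$. This gives $\mu_{j+n_m}\leq\ld$.

Suppose that $q^0_\ld(v)=0$ for $v=Gf+p$. Then all three terms on the right of \eqref{square} vanish. If $m,d\geq2$, then $v=0$ by Lemma \ref{nondeg}. If $h_\ld$ is negative definite on $U$, then $f=0$, and $\|f-\ld v\|_\Omega=0$ gives $v=0$ in $\Omega$. In either case $q_\ld^0$ is negative definite on $V$, and so $\mu_{j+n_m}<\ld$.
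\end{proof}

\section{Shift between the Neumann and Dirichlet eigenvalues}

In this section, we construct subspaces on which $h_\ld\leq0$ from Dirichlet eigenfunctions, and deduce the main results.

\subsection{Problems of the same order}
Recall that for each $J$ there are Hermitian matrices $\gamma_1,\dots,\gamma_J$ of order $s=2^J$ such that
\begin{equation}\label{clifford}
\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}I_s.
\end{equation}
For example, one may take
\[
\gamma_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(J-j)}.
\]

\begin{lemma}\label{root}
Let $A\in\mathcal{A}_m$. For some $s$ there is an $s\times s$ matrix $L(\xi)$, whose entries are homogeneous polynomials of degree $m$, such that
\[
L(\xi)^*=L(\xi),\qquad L(\xi)^2=P(\xi)I_s,\qquad\xi\in\R^d.
\]
\end{lemma}

\begin{proof}
The real symmetric matrix $(\mathrm{Re}\,a_{\af\bt})$ is positive definite and has the same symbol as $A$. Diagonalizing it, we get $P=\sum_{j=1}^Jp_j^2$ with real homogeneous polynomials $p_j$ of degree $m$. By \eqref{clifford}, $L=\sum_jp_j\gamma_j$ has the required properties.
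\end{proof}

We now prove the conjecture.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a nonempty open set satisfying \eqref{moments}, and let $A\in\mathcal{A}_m$. Then
\begin{equation}\label{mainineq}
\mu_{k+n_m}\leq\ld_k\quad\text{for all }k\geq1,\qquad n_m=\binom{d+m-1}{d}.
\end{equation}
If $m\geq2$ and $d\geq2$, then the inequality is strict for all $k$.
\end{theorem}

\begin{proof}
Let $\ld=\ld_k$, and let $F\subset H_0^m(\Omega)$ be spanned by the first $k$ Dirichlet eigenfunctions. Take $L$ from Lemma \ref{root}. For $\varphi\in F^s$, put $f=L(D)\varphi$.

The components of $f$ lie in $L^2(\Omega)$, and $\hat f=L\hat\varphi=O(|\xi|^m)$ at the origin. So $f\in\M^s$ by \eqref{vanish}. By Lemma \ref{root}, $|\hat f|^2=P|\hat\varphi|^2$. Hence
\[
\|f\|^2=\int P|\hat\varphi|^2d\xi=a_\Omega(\varphi),\qquad b(f)=\|\varphi\|^2 .
\]
The second identity shows that $\varphi\mapsto f$ is injective. Together they give
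\[
h_\ld(f)=a_\Omega(\varphi)-\ld\|\varphi\|^2\leq0 .
\]
Thus $h_\ld\leq0$ on a subspace of $\M^s$ of dimension $sk$. By Lemma \ref{inertia}, $h_\ld\leq0$ on a $k$-dimensional subspace of $\M$. Proposition \ref{count} yields both assertions.
\end{proof}

\begin{corol}\label{counting}
Let $m,d\geq2$. Then for every $\ld>0$,
\[
\sharp\{j:\mu_j<\ld\}\geq\sharp\{j:\ld_j\leq\ld\}+n_m .
\]
If $\Omega$ is bounded, connected and Lipschitz, then equality holds for all small $\ld>0$.
\end{corol}

\begin{proof}
For $\ld\geq\ld_1$, apply Theorem \ref{main} with $k=\sharp\{j:\ld_j\leq\ld\}$. For $\ld<\ld_1$, use $\mu_{n_m}=0$. On a bounded connected Lipschitz domain $\mu_{n_m+1}>0$, which gives the last statement.
\end{proof}

\subsection{Problems of different orders}
In the rest of this section, $A\in\mathcal{A}_m$ is any matrix with symbol $P=|\xi|^{2m}$. We denote by $\ld_k^{(l)}$ the Dirichlet eigenvalues of $(-\Delta)^l$, so that $\ld_k=\ld_k^{(m)}$. Take $\gamma_1,\dots,\gamma_d$ as in \eqref{clifford}, and let $\D=\sum_j\gamma_jD_j$. Then $\D^2=-\Delta$.

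\begin{theorem}\label{orders}
Let $1\leq l<m$. Then
\[
\mu_{k+n_m-n_{m-l}}<\big(\ld_k^{(l)}\big)^{m/l}\quad\text{for all }k\geq1 .
\]
\end{theorem}

\begin{proof}
If $k\leq n_{m-l}$, the left side is zero. Let $k>n_{m-l}$, and put $\kappa=(\ld_k^{(l)})^{1/l}$ and $\ld=\kappa^m$. Let $F$ consist of those linear combinations of the first $k$ Dirichlet eigenfunctions of $(-\Delta)^l$ that are orthogonal to $\Pi_{m-l}$. Then $\dim F\geq k-n_{m-l}$.

For $0\neq\varphi\in F^s$, put $f=\D^l\varphi$. Then $|\hat f|=|\xi|^l|\hat\varphi|=O(|\xi|^m)$ at the origin, so $0\neq f\in\M^s$ by \eqref{vanish}. Write $r=m/l>1$ and $z=|\xi|^{2l}/\kappa^l$. By strict concavity, $z-z^{1-r}<r(z-1)$ for $z>0$, $z\neq1$. Therefore
\[
h_\ld(f)=\kappa^l\int(z-z^{1-r})|\hat\varphi|^2d\xi<r\int(|\xi|^{2l}-\kappa^l)|\hat\varphi|^2d\xi\leq0 .
\]
By Lemma \ref{inertia}, $h_\ld$ is negative definite on a subspace of $\M$ of dimension $k-n_{m-l}$. Now apply Proposition \ref{count}.
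\end{proof}

\subsection{Growth of the shift}
We say that $\Omega$ has a Lipschitz boundary piece if there is an open set $O$ meeting $\partial\Omega$ such that, in suitable Cartesian coordinates $x=(x',x_d)$,
\[
\Omega\cap O=\{x\in O:x_d>\eta(x')\}
\]
for a Lipschitz function $\eta$ on $\R^{d-1}$. Since $h_\ld$ is invariant under rigid motions, we may work in these coordinates. Let $E=\D^{-1}$ be the Fourier multiplier $(\gamma\cdot\xi)/|\xi|^2$. The next lemma supplies additional trial functions near the boundary.

\begin{lemma}\label{bumps}
Let $m,d\geq2$, and let $\Omega$ have a Lipschitz boundary piece. There are $c_1,C_1,\rho_0>0$ with the following property. For each $0<\rho\leq\rho_0$, there exist $J\geq c_1\rho^{1-d}$ disjoint balls $B(y_i,\rho)\subset\Omega^c$ and a subspace $Z\subset(\M\cap C_c^\infty(\Omega))^s$ of dimension $sJ$ such that
\begin{equation}\label{bumpest}
\rho^2\|g\|^2+\|Eg\|^2\leq C_1\rho^d\sum_i|Eg(y_i)|^2,\quad g\in Z.
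\end{equation}
\end{lemma}

\begin{proof}
Fix a point $z\in O\cap\partial\Omega$, and let $K=2+\mathrm{Lip}(\eta)$. Let $N\geq2$ be a constant to be chosen below. For those $i\in\mathbb{Z}^{d-1}$ for which $N\rho i$ lies in a small fixed ball around $z'$, put
\[
x_i=(N\rho i,\ \eta(N\rho i)+K\rho),\qquad y_i=x_i-2K\rho e_d .
\]
For small $\rho$, the number $J$ of these indices is at least $c_1\rho^{1-d}$. The balls $B(x_i,\rho)$ are disjoint and lie in $\Omega$, and the balls $B(y_i,\rho)$ are disjoint and lie in $\Omega^c$.

Take a radial $\theta\in C_c^\infty(B(0,1))$ with $\int\theta\,dx=1$. Let $Z$ consist of the functions
\[
g(x)=\sum_i(\partial_d^m\theta)\Big(\frac{x-x_i}{\rho}\Big)\zeta_i,\qquad \zeta_i\in\C^s .
\]
Integration by parts gives $g\in\M^s$. We have $g=\rho\,\partial_d\tilde g$, where $\tilde g$ is the same sum with $\partial_d^{m-1}\theta$. So $\|Eg\|\leq\rho\|\tilde g\|$. Since the supports are disjoint,
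\begin{equation}\label{upper}
\rho^2\|g\|^2+\|Eg\|^2\leq C\rho^{d+2}\sum_i|\zeta_i|^2 .
\end{equation}

Write $E\big((\partial_d^m\theta)\zeta\big)=W(x)\zeta$ for $\zeta\in\C^s$. By the mean value property, the Newtonian (for $d=2$, logarithmic) potential of $\theta$ equals the fundamental solution of $-\Delta$ outside the unit ball. Hence, for $|x|>1$, $W(x)$ is a nonzero constant times $\partial_d^m\big((\gamma\cdot x)/|x|^d\big)$. Consequently $|W(x)|\leq C|x|^{1-d-m}$ for $|x|>1$, and $W(-2Ke_d)=w\gamma_d$ with a number $w\neq0$. By scaling,
\[
\rho^{-1}Eg(y_i)=w\gamma_d\zeta_i+\sum_{j\neq i}W\Big(\frac{y_i-x_j}{\rho}\Big)\zeta_j .
\]
Here $|y_i-x_j|\geq N\rho|i-j|$, and $\sum_{0\ne j\in\mathbb{Z}^{d-1}}|j|^{1-d-m}<\infty$. By Schur's test, the last sum defines an operator on $\ell^2$ of norm at most $CN^{1-d-m}$. Fix $N$ so large that this is at most $|w|/2$. Then
\[
\sum_i|Eg(y_i)|^2\geq\tfrac14|w|^2\rho^2\sum_i|\zeta_i|^2 .
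\]
Together with \eqref{upper}, this proves \eqref{bumpest}.
\end{proof}

\begin{theorem}\label{growth}
Let $m,d\geq2$, and let $\Omega$ have a Lipschitz boundary piece. Then there is $c>0$, depending only on $\Omega$ and $m$, such that
\[
\mu_{k+\lfloor ck^{1-1/d}\rfloor}<\big(\ld_k^{(1)}\big)^m\leq\ld_k\quad\text{for all }k\geq1.
\]
\end{theorem}

\begin{proof}
For normalized $\varphi\in H_0^m(\Omega)$, Jensen's inequality gives $\|\nabla\varphi\|^{2m}\leq a_\Omega(\varphi)$. This proves the second inequality.

For the first, put $\kappa=\ld_k^{(1)}$ and $\ld=\kappa^m$. Let $F$ be the space in the proof of Theorem \ref{orders} with $l=1$, and let $Z$ be given by Lemma \ref{bumps}. The radius $\rho$ is chosen in Step 2. We consider
\[
f=\D\varphi+g\in\M^s,\qquad\varphi\in F^s,\quad g\in Z.
\]
Let $T$ be the Fourier multiplier $1-\kappa/|\xi|^2$. Since $m\geq2$, it maps $\M$ into $L^2(\R^d)$.

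{\bf Step 1.} We show that
\begin{equation}\label{control}
\rho^2\|g\|^2+\|Eg\|^2\leq C_2(\rho\kappa)^{-2}\|Tf\|^2,
\end{equation}
where $C_2$ is independent of $k$ and $\rho$.

Define $u\in H^2(\R^d)^s$ by $\hat u=\hat f/|\xi|^2$. Then $Tf=f-\kappa u$ and $\D u=\varphi+Eg$. In each ball $B(y_i,\rho)$ we have $f=0$ and $\varphi=0$. There $u$ is harmonic, $Tf=-\kappa u$, and $\D u=Eg$. The interior gradient estimate for harmonic functions gives
\[
\rho^d|Eg(y_i)|^2\leq C\rho^{-2}\|u\|^2_{B(y_i,\rho)}=C(\rho\kappa)^{-2}\|Tf\|^2_{B(y_i,\rho)} .
\]
Summing over $i$ and using \eqref{bumpest}, we get \eqref{control}.

{\bf Step 2.} We show that $h_\ld(f)\leq-\frac12\|Tf\|^2$ for a suitable $\rho$.

For $z>0$,
\[
z^m-1-m(z-1)=(z-1)^2\sum_{j=0}^{m-2}(m-1-j)z^j\geq(z-1)^2 .
\]
Taking $z=\kappa/|\xi|^2$ and integrating against $|\hat f|^2$, we obtain
\[
h_\ld(f)\leq m\langle Tf,f\rangle-\|Tf\|^2 .
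\]
Next, $\langle T\D\varphi,\D\varphi\rangle=\|\nabla\varphi\|^2-\kappa\|\varphi\|^2\leq0$ and $\langle Tg,g\rangle=\|g\|^2-\kappa\|Eg\|^2$. Hence
\begin{align*}
\langle Tf,f\rangle&=\langle T\D\varphi,\D\varphi\rangle+2\,\mathrm{Re}\langle Tf,g\rangle-\langle Tg,g\rangle\\
&\leq2\|Tf\|\,\|g\|+\kappa\|Eg\|^2\leq\frac{2\sqrt{C_2}+C_2}{\rho^2\kappa}\,\|Tf\|^2,
\end{align*}
where we used \eqref{control}. The claim follows if we choose $\rho$ by $\rho^2\kappa=2m(2\sqrt{C_2}+C_2)$. This choice satisfies $\rho\leq\rho_0$ for all large $k$.

{\bf Step 3.} We count dimensions.

Let $k$ be large. If $Tf=0$, then $f=0$, and $g=0$ by \eqref{control}, so $\varphi=0$. Thus, by Step 2, $h_\ld$ is negative definite on a subspace of $\M^s$ of dimension at least $s(k-n_{m-1}+J)$. Since $n_m\geq n_{m-1}$, Lemma \ref{inertia} and Proposition \ref{count} give $\mu_{k+J}<\ld$.

By the Li-Yau inequality \cite{LY}, $\kappa\geq c_d(k/|\Omega|)^{2/d}$ with $c_d>0$. Hence $J\geq c_1\rho^{1-d}\geq ck^{1-1/d}$. Finally, decrease $c$ so that $\lfloor ck^{1-1/d}\rfloor=0$ for the finitely many remaining $k$. For these, the assertion follows from Theorem \ref{orders} with $l=1$.
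\end{proof}

\section{Applications to plates}

Let $d\geq2$, and consider the energy \eqref{plate} on $\Omega\subset\R^d$ with
\begin{equation}\label{poisson}
-\frac1{d-1}<\sigma<1 .
\end{equation}
Denote by $\mu_k(\sigma)$ the eigenvalues of the free plate. The eigenvalues of the clamped plate are $\ld_k^{(2)}$, and those of the fixed membrane are $\ld_k^{(1)}$.

\begin{lemma}\label{platematrix}
Under \eqref{poisson}, the energy \eqref{plate} equals $a_\Omega$ for a matrix $A\in\mathcal{A}_2$ with symbol $|\xi|^4$.
\end{lemma}

\begin{proof}
Let $H$ be the Hessian of $u$. The energy density is
\[
(1-\sigma)\Big|H-\frac{\mathrm{tr}\,H}{d}I_d\Big|^2+\frac{1+(d-1)\sigma}{d}\,|\mathrm{tr}\,H|^2,
\]
where $|\cdot|$ is the Hilbert-Schmidt norm. Both coefficients are positive by \eqref{poisson}. For $H=\xi\xi^T$, the density equals $|\xi|^4$.
\end{proof}

\begin{theorem}\label{plates}
Let $d\geq2$, let $\Omega$ satisfy \eqref{moments}, and let $\sigma$ satisfy \eqref{poisson}.

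(1) $\mu_{k+d+1}(\sigma)<\ld_k^{(2)}$ for all $k\geq1$.

(2) $\mu_{k+d}(\sigma)<\big(\ld_k^{(1)}\big)^2$ for all $k\geq1$.

(3) If $\Omega$ has a Lipschitz boundary piece, then $\mu_{k+\lfloor ck^{1-1/d}\rfloor}(\sigma)<\big(\ld_k^{(1)}\big)^2$ for all $k\geq1$, where $c>0$ depends only on $\Omega$.
\end{theorem}

\begin{proof}
We have $n_2=d+1$ and $n_1=1$. By Lemma \ref{platematrix}, the three statements follow from Theorems \ref{main}, \ref{orders} and \ref{growth}, respectively.
\end{proof}

\begin{remark}
The endpoint $\sigma=1$ is a singular boundary condition. Provenzano \cite{Pr18} showed, for smooth domains, that the positive eigenvalues at $\sigma=1$ are those of the clamped plate, whereas each $\mu_k(\sigma)$ tends to zero as $\sigma\to1^-$. The coincidence at $\sigma=1$ comes from the map $\varphi\mapsto\Delta\varphi$, which is the case $m=2$, $s=1$ of the map used in the proof of Theorem \ref{main}.
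\end{remark}

\section{Conclusions and comparisons with earlier inequalities}

In this section, we compare our results with those in \cite{Fi,Fr,Lo,Pr19}.

(i). Comparison of the shifts.

The shift $m$ in \cite{Pr19} does not depend on the dimension. The shift $d$ in \cite{Lo} is restricted to $m=2$ and is one less than conjectured. Theorem \ref{main} gives the full shift $n_m$, which is of order $m^d/d!$ for large $m$. By Corollary \ref{counting}, $n_m$ is the best constant in the inequality between the counting functions over all $\ld>0$, and by \eqref{beam} equality can occur in \eqref{mainineq} when $d=1$. We do not claim that $n_m$ is the largest shift valid for all $k\geq1$ when $d\geq2$.

(ii). Comparison with the Laplacian.

For $m=1$, Theorem \ref{main} recovers only Friedlander's inequality, and it does not give the stronger results of \cite{LW,Ro}. Growing shifts for the Laplacian were studied in \cite{SF,Fre}. The order $k^{1-1/d}$ in Theorem \ref{growth} is that of the boundary term in Weyl's asymptotic formula. Our proof of it requires $m\geq2$, since the term $-\|Tf\|^2$ in Step 2 is absent for $m=1$.

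(iii). Comparison of the methods.

In \cite{Fi,Lo,Pr19}, the Dirichlet eigenfunctions are kept as trial functions, and exponential or trigonometric solutions of the equation are added to them. The shift is limited by the number of such solutions whose cross terms can be controlled. Here the Dirichlet eigenfunctions are replaced by the potentials $GL(D)\varphi$. By \eqref{square}, all polynomials in $\Pi_m$ can then be added at once.

We end with several square roots $L$ of small order and the resulting inequalities.

(1) $P=|\xi|^4$. One may take $s=1$ and $L=|\xi|^2$. We get $\mu_{k+3}<\ld_k$ for $d=2$ and $\mu_{k+4}<\ld_k$ for $d=3$. The earlier shifts were $2$ and $3$.

(2) $P=|\xi|^6$, $d=2$.
\[
L=|\xi|^2\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix},\qquad \mu_{k+6}<\ld_k .
\]
The earlier shift was $3$.

(3) $P=|\xi|^6$, $d=3$.
\[
L=|\xi|^2\begin{pmatrix}\xi_3&\xi_1-i\xi_2\\ \xi_1+i\xi_2&-\xi_3\end{pmatrix},\qquad \mu_{k+10}<\ld_k .
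\]
The earlier shift was again $3$.

(4) An orthotropic plate in $\R^2$ with energy density $|\partial_1^2u|^2+\tau^2|\partial_1\partial_2u|^2+|\partial_2^2u|^2$, $\tau>0$.
\[
L=\begin{pmatrix}\xi_1^2&\xi_2^2-i\tau\xi_1\xi_2\\ \xi_2^2+i\tau\xi_1\xi_2&-\xi_1^2\end{pmatrix},\qquad \mu_{k+3}<\ld_k .
\]

\end{document}
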